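\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},itemsep=0.1em}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Lyapunov exponents for the parabolic Anderson model\\
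under sub-Gaussian heat kernel estimates:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baudoin, Chen, Chen and Kj\ae rsgaard recently proved that the parabolic
Anderson model on an unbounded space with sub-Gaussian heat kernel has moment
Lyapunov exponents of all real orders $p\ge1$, that these do not depend on the
point or on the initial condition, and that they obey sharp bounds. We give a
short proof under the same hypotheses. Averaging the solution against
nonnegative random variables produces a family of deterministic positive
operators which is closed under products and adjoints. The Lyapunov exponent is
$p$ times the growth rate of this family on $L^2$. The proof uses no fundamental
solution, no subadditive lemma and no exit time estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

The parabolic Anderson model with coupling constant $\beta>0$ is the equation
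\begin{equation}\label{eq:pam}
\partial_tu=\Delta u+\beta\,u\,\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
where $W$ is a Gaussian noise. Since the work of Carmona and
Molchanov~\cite{CM}, its intermittency has been measured by the exponential
growth rates $\lambda_p$ of the moments $\EE[u(t,x)^p]$. On $\R^d$ the existence
of these rates can be derived with the help of translation invariance. On a
manifold or a fractal this symmetry is missing, and for noninteger $p$ the
moments are not described by a system of $p$ particles. Baudoin, H.~Chen,
L.~Chen and Kj\ae rsgaard~\cite{BCCK} overcame both difficulties for spaces with
sub-Gaussian heat kernel estimates. The purpose of this paper is to give a
simpler proof of their result.

\paragraph{Setting.}
The following hypotheses are those of~\cite{BCCK} and remain in force
throughout. The metric space $(X,d)$ is complete, locally compact, geodesic and
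unbounded, and it carries a measure with $\mu(B(x,r))\simeq r^{d_h}$ for all
$x\in X$ and $r>0$. The operator $\Delta$ is the generator of a regular,
strongly local Dirichlet form $\cE$ on $L^2(X,\mu)$. The semigroup
$P_t=e^{t\Delta}$ satisfies $P_t1=1$ and has a jointly continuous kernel with
\begin{equation}\label{eq:HK}
ct^{-d_h/d_w}e^{-C(d(x,y)^{d_w}/t)^{1/(d_w-1)}}\le p_t(x,y)\le
Ct^{-d_h/d_w}e^{-c(d(x,y)^{d_w}/t)^{1/(d_w-1)}}
\end{equation}
for some $d_w\ge2$ and all $t>0$, $x,y\in X$. The diffusion $(B_t)$ with
transition density $p_t$ can be started at any $x$, and $\EE_x$ denotes its
expectation.

\paragraph{The noise.}
Fix $\alpha\ge0$ in the admissible range of~\cite{BCCK}, which is
\[
\theta:=\frac{d_h}{d_w}-2\alpha\in(0,1).
\]
The spatial covariance is $G=(-\Delta)^{-2\alpha}$. Thus $Gf=f$ if $\alpha=0$,
and
\begin{equation}\label{eq:G}
Gf=\frac1{\Gamma(2\alpha)}\int_0^\infty r^{2\alpha-1}P_rf\,dr
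\qquad\text{if }\alpha>0.
\end{equation}
In both cases $G$ is symmetric and preserves positivity. Let $\cD_t$ consist of
the bounded Borel functions $h=h_s(y)$ which vanish unless $0<s\le t$ and $y$
lies in some ball depending on $h$. The noise $W$ is the isonormal Gaussian
process on the completion $\cH$ of $\bigcup_t\cD_t$ for
\[
\ip hk_\cH=\int_0^\infty\ip{h_s}{Gk_s}\,ds,
\qquad\text{where }\ip fg=\int_Xfg\,d\mu .
\]
By truncation, $\cH$ contains every $h$ with
$\int\ip{|h_s|}{G|h_s|}\,ds<\infty$. The variables $W(h)$, $h\in\cD_t$, and the
null sets generate the $\sigma$-field $\cF_t$.

\paragraph{Solutions.}
A mild solution is a jointly measurable, adapted, square integrable random field
such that, for all $t>0$ and $x\in X$, almost surely,
\begin{equation}\label{eq:mild}
u(t,x)=P_tu_0(x)+\beta\int_0^t\!\!\int_Xp_{t-s}(x,y)u(s,y)\,W(ds,dy),
\end{equation}
the last term being a Walsh--Dalang integral in $L^2(\Omega)$.

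\paragraph{Main results.}
The four theorems below are those of~\cite{BCCK}, with the same numbering. Our
main concern is Theorems~\ref{thm:C} and~\ref{thm:D}. The first two cost little
extra work, so we prove them as well.

\begin{mainthm}\label{thm:A}
For $u_0\in L^\infty(X,\mu)$, equation~\eqref{eq:pam} has exactly one mild
solution, the sum of its Wiener chaos series. Its moments of all orders are
bounded on $(0,t]\times X$ for each $t$. At any fixed $(t,x)$, almost surely,
$u(t,x)\ge0$ if $u_0\ge0$, and $u(t,x)>0$ if moreover $u_0\ne0$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\kappa\in(0,1]$ be such that, for all bounded $g$, $t>0$ and $x,y\in X$,
\begin{equation}\label{eq:wBE}
|P_tg(x)-P_tg(y)|\le C\bigl(d(x,y)/t^{1/d_w}\bigr)^\kappa\norm g_{L^\infty}.
\end{equation}
Then some modification of $u$ is locally H\"older continuous on
$(0,\infty)\times X$, of every order less than $(1-\theta)/2$ in time and less
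than $\min\{\kappa,(1-\theta)d_w/2\}$ in space.
\end{mainthm}

\begin{mainthm}\label{thm:C}
For each real $p\ge1$ there is a finite number $\lambda_p(\beta)$ such that
\[
\lim_{t\to\infty}\frac1t\log\EE[u(t,x)^p]=\lambda_p(\beta)
\]
for all $x\in X$ and all nonnegative $u_0\in L^\infty(X,\mu)\setminus\{0\}$.
\end{mainthm}

\begin{mainthm}\label{thm:D}
With constants $c,C>0$ depending only on $\alpha$ and the geometric data,
\[
\lambda_p(\beta)\le Cp\bigl(\beta^2(p-1)\bigr)^{\frac1{1-\theta}}\quad(p\ge2),
\qquad
\lambda_p(\beta)\ge cp\bigl(\beta^2(p-1)\bigr)^{\frac1{1-\theta}}\quad(p>1),
\]
where $\frac1{1-\theta}=\frac{d_w}{(1+2\alpha)d_w-d_h}$. Furthermore
$\lambda_1(\beta)=0$, and $\lambda_p(\beta)/p$ increases strictly to infinity as
$p$ runs through $(1,\infty)$.
\end{mainthm}

The proof also gives a formula for $\lambda_p(\beta)$ and a moment bound, uniform
in space, with the exact exponential rate; see Theorem~\ref{thm:rate}.

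\paragraph{Proof strategy and relation to the literature.}
The proof of Theorem~\ref{thm:C} in~\cite{BCCK} starts by constructing the random
fundamental solution and proving off-diagonal bounds for its moments. It then
adapts comparisons of Berger, Chong and Lacoin~\cite{BCL}: a supermultiplicative
quantity gives a rate at each point, an inequality for two independent copies of
the kernel relates this rate to constant initial data, and further comparisons
remove the dependence on $x$ and $u_0$.

We work instead with the deterministic operators $u_0\mapsto\EE[F\,u(t,\cdot)]$,
where $F\ge0$ has norm one in the dual of $L^p(\Omega)$. Products and adjoints of
such operators are of the same form. Their largest growth rate $\gamma_p$ on
$L^2(X,\mu)$ is defined without reference to $x$ or $u_0$. Iterating $T^*T$ shows
that $\norm{u(t,x)}_{L^p(\Omega)}$ grows at least at this rate. The
Cauchy--Schwarz inequality shows that local averages of $u$ grow at most at this
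rate, and a short-time estimate passes from averages to point values. The only
stochastic estimate required is the one that constructs the solution,
Proposition~\ref{prop:basic}.

Several ingredients have earlier sources. The weighted recursion in
Proposition~\ref{prop:basic} follows~\cite{FK,BCCK}, except that we keep
$P_t(u_0^2)$ in place of $\norm{u_0}_{L^\infty}^2$. Testing the solution against a
Gaussian exponential is the method of~\cite{CHSS,CDOT,BCCK} for lower bounds, and
our proof of nonnegativity is suggested by the randomized shifts
of~\cite{Shamov,QRV}. Passing from $L^2$ to $L^\infty$ on a ball of radius $Ct$
is Simon's device for Schr\"odinger semigroups~\cite[Section~B5]{Simon82}. This
localization, time reversal and the insertion of intervals without noise are all
used in~\cite{BCCK}. Time reversal plays a similar role for the free energy of
polymers on graphs~\cite[Section~2]{KKN}. The authors of~\cite{BCCK} also mention
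an earlier argument by Schr\"odinger operators, limited to integer $p$. Our
contribution is the use of the whole family of averaged operators, together with
Lemma~\ref{lem:short}, in place of the random kernel. No result of~\cite{BCCK} is
assumed.

\paragraph{Organization.}
Section~\ref{sec:solution} constructs the solution and the averaged operators.
Theorem~\ref{thm:C} is proved in Section~\ref{sec:exponents} and
Theorem~\ref{thm:D} in Section~\ref{sec:bounds}. Neither depends on
Subsection~\ref{sec:holder}, which completes Theorems~\ref{thm:A}
and~\ref{thm:B}.

\paragraph{Conventions.}
We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$, $\norm\cdot_{L^p}$ for that
of $L^p(X,\mu)$, and $\norm T$ for the operator norm on $L^2(X,\mu)$. We set
$p_t^x=p_t(x,\cdot)$. The solution with bounded initial condition $f$ is denoted
by $U_tf(x)$, and we always take predictable versions of random fields. The
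letters $c,C$ stand for positive constants which need not be the same at each
occurrence.

\section{Existence, positivity and regularity of the solution}\label{sec:solution}

\subsection{Heat kernel and Gaussian preliminaries}

We need two consequences of the upper bound in~\eqref{eq:HK}. For $\alpha>0$ we
have $\int_0^\infty r^{2\alpha-1}(t+r)^{-d_h/d_w}dr=Ct^{-\theta}$. Hence, for all
admissible $\alpha$,
\begin{equation}\label{eq:Gp}
0\le Gp_t^x\le Ct^{-\theta},\qquad
\norm{GP_tf}_{L^\infty}\le Ct^{-\theta}\norm f_{L^1}.
\end{equation}
In particular $Gh_s(y)$ is bounded for $h\in\cD_t$, because $|h_s|\le Cp_1^x$ for
a fixed $x$. Next,
\begin{equation}\label{eq:tail}
P_t\1_{X\setminus B(x,R)}(x)\le C\exp\bigl(-c(R^{d_w}/t)^{1/(d_w-1)}\bigr).
\end{equation}
To see this, split the exponential in~\eqref{eq:HK} into two equal factors. Bound
one by its value at distance $R$, and integrate the other over dyadic annuli at
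scale $t^{1/d_w}$.

We also use the following standard facts~\cite[Chapter~1]{Nualart}. Let $J_k$ be
the orthogonal projection onto the $k$-th Wiener chaos. For predictable
$\Phi\in L^2(\Omega;\cH)$ and $h\in\cH$,
\begin{equation}\label{eq:gauss}
J_{k+1}\int\Phi\,dW=\int J_k\Phi\,dW,\qquad
\EE\Bigl[e^{W(h)}\int\Phi\,dW\Bigr]=\EE\bigl[e^{W(h)}\ip\Phi h_\cH\bigr].
\end{equation}
If $Y$ belongs to the $k$-th chaos and $p\ge2$, then
$\norm Y_p\le(p-1)^{k/2}\norm Y_2$ (hypercontractivity).

\subsection{Existence, uniqueness and a pointwise moment bound}

\begin{prop}\label{prop:basic}
Every bounded initial condition $f$ admits a unique mild solution $U_tf$, which
is linear in $f$. There is a constant $K$, depending only on $\alpha$ and the
geometric data, with the following property. If $p\ge2$, $\rho>0$ and
$\eta:=\bigl(K(p-1)\beta^2\rho^{\theta-1}\bigr)^{1/2}\le\frac12$, then for all
$t>0$ and $x\in X$,
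\begin{align}
\norm{U_tf(x)-P_tf(x)}_p&\le2\eta\,e^{\rho t/2}\bigl(P_t(f^2)(x)\bigr)^{1/2},
\label{eq:small}\\
\norm{U_tf(x)}_p&\le2e^{\rho t/2}\bigl(P_t(f^2)(x)\bigr)^{1/2}.\label{eq:basic}
\end{align}
\end{prop}

\begin{proof}
The inequality $2|\phi(y)\phi(z)|\le\phi(y)^2+\phi(z)^2$, the symmetry of $G$
and~\eqref{eq:Gp} give, for every Borel function $\phi$,
\begin{equation}\label{eq:schur}
\ip{p_r^x|\phi|}{G(p_r^x|\phi|)}\le\ip{p_r^x\phi^2}{Gp_r^x}
\le Cr^{-\theta}P_r(\phi^2)(x).
\end{equation}
Set $v_0(t,x)=P_tf(x)$ and
\begin{equation}\label{eq:rec}
v_{k+1}(t,x)=\beta\int_0^t\!\!\int_Xp_{t-s}(x,y)v_k(s,y)\,W(ds,dy).
\end{equation}
By~\eqref{eq:schur} and the It\^o isometry,
\[
\EE[v_{k+1}(t,x)^2]\le
C\beta^2\int_0^t(t-s)^{-\theta}P_{t-s}\bigl(\EE[v_k(s,\cdot)^2]\bigr)(x)\,ds .
\]
Now $v_0^2\le P_t(f^2)$ and
$\int_0^\infty r^{-\theta}e^{-\rho r}dr=\Gamma(1-\theta)\rho^{\theta-1}$. So, by
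induction, each $v_k$ is well defined and, with $K=C\Gamma(1-\theta)$,
\[
\EE[v_k(t,x)^2]\le(K\beta^2\rho^{\theta-1})^ke^{\rho t}P_t(f^2)(x).
\]
Since $v_k$ lies in the $k$-th chaos,
$\norm{v_k(t,x)}_p\le\eta^ke^{\rho t/2}(P_t(f^2)(x))^{1/2}$. Thus
$U_tf=\sum_kv_k(t,\cdot)$ converges in $L^p(\Omega)$, uniformly in $x$ and on
bounded time intervals, and satisfies~\eqref{eq:small} and~\eqref{eq:basic}.
By~\eqref{eq:schur} we may sum~\eqref{eq:rec} over $k$, which
gives~\eqref{eq:mild}. Conversely, if $u$ is a mild solution, then
\eqref{eq:gauss} gives $J_ku=v_k$ by induction on $k$. This proves uniqueness.
\end{proof}

\subsection{The averaged operators}

Let $\cA_t$ be the linear span of the variables $e^{W(h)}$, $h\in\cD_t$. It is an
algebra, and it is dense in $L^r(\cF_t)$ for $1<r<\infty$. Indeed, by uniqueness
of Laplace transforms, an element of the dual space that annihilates $\cA_t$ has
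zero conditional expectation given any finite set of these $W(h)$, and hence
vanishes. Approximating square roots in $L^{2r}$, we deduce that
\begin{equation}\label{eq:dense}
\{F^2:F\in\cA_t\}\ \text{is dense in the nonnegative cone of }L^r(\cF_t).
\end{equation}

The time shift $h\mapsto h_{\cdot-s}$ and the reflection $h\mapsto h_{t-\cdot}$
preserve the inner product on $\cD_t$. They therefore induce linear maps
$F\mapsto\sigma_sF$ and $F\mapsto\check F$ on $\cA_t$ which preserve laws. The
variable $\sigma_sF$ is independent of $\cF_s$. For $F\in\cA_t$ and bounded $f$,
define
\[
T_t^Ff(x)=\EE[F\,U_tf(x)].
\]

\begin{lem}\label{lem:FK}
For $h\in\cD_t$, put $A_t(h)=\beta\int_0^tGh_{t-r}(B_r)\,dr$. Then
\begin{equation}\label{eq:FK}
\EE\bigl[e^{W(h)}U_tf(x)\bigr]
=\EE\bigl[e^{W(h)}\bigr]\,\EE_x\bigl[f(B_t)e^{A_t(h)}\bigr].
\end{equation}
\end{lem}

\begin{proof}
For $s\le t$, let $m_k(s,x)=\EE[e^{W(h)}v_k(s,x)]/\EE[e^{W(h)}]$. Then
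$m_0(s)=P_sf$, and \eqref{eq:gauss} applied to~\eqref{eq:rec} gives
\[
m_{k+1}(s)=\beta\int_0^sP_{s-r}\bigl(Gh_r\cdot m_k(r)\bigr)\,dr .
\]
By the Markov property, $\EE_x[f(B_s)A_s(h)^k]/k!$ satisfies the same recursion.
Since $A_t(h)$ is bounded, summing over $k$ at $s=t$ proves the formula.
\end{proof}

In particular $|T_t^Ff|\le C_FP_t|f|$, so $T_t^F$ acts boundedly on both
$L^\infty$ and $L^2$.

\begin{cor}\label{cor:ops}
Let $s,t>0$, $F\in\cA_s$ and $H\in\cA_t$.
\begin{enumerate}
\item If $f\ge0$, then $U_tf(x)\ge0$ almost surely, for every $x$.
\item $T_t^HT_s^F=T_{s+t}^{F\sigma_sH}$.
\item The adjoint of $T_t^H$ on $L^2(X,\mu)$ is $T_t^{\check H}$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Write $H=\sum_ic_ie^{W(h_i)}$ and expand $H^2$. As $A_t(h)$ is linear in $h$,
formula~\eqref{eq:FK} gives
\[
\EE[H^2U_tf(x)]=\EE\,\EE_x\Bigl[f(B_t)
\Bigl(\sum_ic_ie^{W(h_i)+A_t(h_i)}\Bigr)^2\Bigr]\ge0 .
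\]
Since $H$ is arbitrary, the claim follows from~\eqref{eq:dense}.

For the other two parts we may assume by linearity that $F=e^{W(h)}$ and
$H=e^{W(k)}$.

(ii) We have $\EE[F\sigma_sH]=\EE[F]\,\EE[H]$ and
\[
A_{s+t}(h+k_{\cdot-s})=A_t(k)+\beta\int_0^sGh_{s-r}(B_{t+r})\,dr .
\]
Insert this in~\eqref{eq:FK} and use the Markov property at time $t$.

(iii) By symmetry of the heat kernel, the paths $(B_r)_{r\le t}$ and
$(B_{t-r})_{r\le t}$ have the same distribution when the initial measure is
$\mu$. Reversing the path exchanges $B_0$ with $B_t$ and $A_t(k)$ with
$A_t(k_{t-\cdot})$. So \eqref{eq:FK} gives
$\ip g{T_t^Hf}=\ip f{T_t^{\check H}g}$.
\end{proof}

\subsection{Strict positivity and H\"older regularity}\label{sec:holder}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Only strict positivity remains, and for this we repeat the argument
of~\cite{BCCK}. The Ornstein--Uhlenbeck operator $Q=\sum_k2^{-k}J_k$ maps every
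nonzero nonnegative element of $L^2(\sigma(W))$ to an almost surely positive
one~\cite[Chapter~I]{Simon74}. Since $v_k$ is proportional to $\beta^k$, we have
$u(t,x)=Qu'(t,x)$, where $u'$ is the solution with coupling constant $2\beta$.
Finally, $u'(t,x)$ is nonnegative and has mean $P_tu_0(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $0<a<(1-\theta)/2$ and $0<b<\min\{\kappa,(1-\theta)d_w/2\}$. For $\tau\ge0$
and $x,y\in X$, put $\phi_r=p_{r+\tau}^x-p_r^y$. We claim that
\begin{equation}\label{eq:L1}
\norm{\phi_r}_{L^1}\le C(\tau/r)^a+C\bigl(d(x,y)/r^{1/d_w}\bigr)^b .
\end{equation}
As $\norm{\phi_r}_{L^1}\le2$, we may assume that both ratios are at most one. The
bound for $p_r^x-p_r^y$ follows from~\eqref{eq:wBE} by duality. If
$\eps=\tau/r>0$, the spectral theorem gives
\[
\norm{p_{r+\tau}^x-p_r^x}_{L^2}=\norm{(P_\tau-I)P_{r/2}\,p_{r/2}^x}_{L^2}
\le C\eps\,r^{-d_h/(2d_w)} .
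\]
Using Cauchy--Schwarz on $B(x,\eps^{-1/d_h}r^{1/d_w})$ and~\eqref{eq:tail} on its
complement, we get $\norm{p_{r+\tau}^x-p_r^x}_{L^1}\le C\eps^{1/2}$. This
proves~\eqref{eq:L1}.

Since $\phi_r=P_{r/2}\phi_{r/2}$, estimate~\eqref{eq:Gp} gives
$\ip{|\phi_r|}{G|\phi_r|}\le Cr^{-\theta}\norm{\phi_{r/2}}_{L^1}^2$. Let $p\ge2$
and let $t,t+\tau$ lie in a compact interval $I\subset(0,\infty)$. Apply the
Burkholder--Davis--Gundy and Minkowski inequalities to~\eqref{eq:mild}, and bound
the moments of $u$ by~\eqref{eq:basic}. This yields
\begin{align*}
\norm{u(t+\tau,x)-u(t,y)}_p^2
&\le C\norm{\phi_t}_{L^1}^2+C\int_0^tr^{-\theta}\norm{\phi_{r/2}}_{L^1}^2\,dr
+C\int_0^\tau r^{-\theta}\,dr\\
&\le C\bigl(\tau^a+d(x,y)^b\bigr)^2 .
\end{align*}
For the metric $|t-s|^a+d(x,y)^b$, the product of $I$ and a ball has covering
numbers $O(\eps^{-m})$, with $m=1/a+d_h/b$. On such a space, a process that is
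Lipschitz in $L^p(\Omega)$, $p>m$, has a modification that is H\"older of every
order less than $1-m/p$~\cite[Theorem~1.1]{KU}. Let $p\to\infty$, let $a,b$
approach their upper limits, and exhaust $(0,\infty)\times X$, all along
sequences. The resulting continuous modifications agree almost surely on their
common domains, and together they give the required one.
\end{proof}

\section{Existence of the Lyapunov exponents}\label{sec:exponents}

Fix $p>1$ and let $q=p/(p-1)$. Constants in this section may depend on $p$ and
$\beta$. Set
\[
\cT_t=\bigl\{T_t^F:\ F\in\cA_t,\ F\ge0,\ \norm F_q=1\bigr\}.
\]
By independence, $\norm{F\sigma_sH}_q=\norm F_q\norm H_q$ for $F\in\cA_s$. So
Corollary~\ref{cor:ops} shows that these operators preserve positivity and that
\begin{equation}\label{eq:family}
P_t\in\cT_t,\qquad \cT_t\,\cT_s\subset\cT_{s+t},\qquad \cT_t^*=\cT_t .
\end{equation}
By~\eqref{eq:dense} and the duality of $L^p$ and $L^q$, for bounded $f\ge0$ and
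$\delta>0$,
\begin{equation}\label{eq:dual}
\norm{U_tf(x)}_p=\sup_{T\in\cT_t}Tf(x),\qquad
\norm{P_\delta U_tf(x)}_p=\sup_{T\in\cT_t}P_\delta Tf(x).
\end{equation}
Define
\begin{equation}\label{eq:gamma}
\gamma_p=\sup_{t>0}\,\sup_{T\in\cT_t}\frac1t\log\norm T,\qquad
N(t)=\sup_{x\in X}\norm{U_t1(x)}_p .
\end{equation}
We prove the following more precise form of Theorem~\ref{thm:C}.

\begin{thm}\label{thm:rate}
We have $0\le\gamma_p<\infty$. For every $x\in X$ and every nonnegative
$u_0\in L^\infty\setminus\{0\}$,
\begin{equation}\label{eq:liminf}
\liminf_{s\to\infty}\frac1s\log\norm{U_su_0(x)}_p\ge\gamma_p,
\end{equation}
whereas, for all $t>0$,
\begin{equation}\label{eq:upper}
N(t)\le C(1+t)^{d_h/2}e^{\gamma_pt}.
\end{equation}
\end{thm}

Since $0\le U_tu_0\le\norm{u_0}_{L^\infty}U_t1$, Theorem~\ref{thm:C} follows for
$p>1$, with $\lambda_p(\beta)=p\gamma_p$. For $p=1$ it holds with
$\lambda_1(\beta)=0$, because \eqref{eq:HK} places $\EE[u(t,x)]=P_tu_0(x)$ between
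$c_{x,u_0}t^{-d_h/d_w}$ and $\norm{u_0}_{L^\infty}$ when $t\ge1$.

\subsection{A short-time estimate}

The next lemma controls the effect of removing the noise from a short final time
interval.

\begin{lem}\label{lem:short}
There is $\delta\in(0,1]$ such that, for all $t>0$ and $x\in X$,
\[
\norm{U_{t+\delta}1(x)-P_\delta U_t1(x)}_p\le\tfrac12N(t).
\]
\end{lem}

\begin{proof}
Let $\nu$ be the probability measure $p_\delta^x\,d\mu$. Let $\widetilde U$ be the
solution operator for the shifted noise $h\mapsto W(h_{\cdot-t})$, which is
independent of $\cF_t$. For bounded $f$, put
\[
Sf=\widetilde U_\delta f(x)-P_\delta f(x).
\]
Positivity gives $|\widetilde U_\delta f|\le\widetilde U_\delta|f|$, and for small
$\delta$ we can apply~\eqref{eq:small} with exponent $2p$ and $\rho=1/\delta$.
These two facts yield, respectively,
\[
\norm{Sf}_1\le2\norm f_{L^1(\nu)},\qquad
\norm{Sf}_{2p}\le C\delta^{(1-\theta)/2}\norm f_{L^{2p}(\nu)} .
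\]
As $1<p<2p$, the Riesz--Thorin theorem bounds the norm of
$S:L^p(\nu)\to L^p(\Omega)$ by a constant times a positive power of $\delta$. Fix
$\delta$, independently of $t$ and $x$, so that this norm is at most $\frac12$.

We now apply $S$ to random functions. If $\phi=\sum_i\1_{E_i}f_i$ is a finite sum
with disjoint events $E_i\in\cF_t$, set $S\phi=\sum_i\1_{E_i}Sf_i$. By
independence, for $F\in\cA_t$ and $H\in\cA_\delta$,
\begin{equation}\label{eq:S}
\norm{S\phi}_p\le\tfrac12\norm\phi_{L^p(\PP\otimes\nu)},\qquad
\EE[F\,\sigma_tH\,S\phi]=\EE\bigl[\sigma_tH\,S(\EE[F\phi])\bigr].
\end{equation}
By density, $S$ extends to all $\cF_t\otimes\mathcal B(X)$-measurable
$\phi\in L^p(\PP\otimes\nu)$, and \eqref{eq:S} remains true. Take $\phi=U_t1$,
whose norm is at most $N(t)$. Then $\EE[F\phi]=T_t^F1$ is bounded, and
Corollary~\ref{cor:ops}(ii) gives
\begin{align*}
\EE[F\,\sigma_tH\,S\phi]&=T_\delta^HT_t^F1(x)-\EE[H]\,P_\delta T_t^F1(x)\\
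&=\EE\bigl[F\,\sigma_tH\,\bigl(U_{t+\delta}1(x)-P_\delta U_t1(x)\bigr)\bigr].
\end{align*}
The products $F\sigma_tH$ span $\cA_{t+\delta}$, which is dense in
$L^q(\cF_{t+\delta})$. Hence $S\phi=U_{t+\delta}1(x)-P_\delta U_t1(x)$, and the
inequality in~\eqref{eq:S} is the claim.
\end{proof}

\subsection{Identification of the growth rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Step 1: the lower bound.}
Fix $t>0$, $T\in\cT_t$, and a bounded function $g\ge0$ with bounded support and
$\norm g_{L^2}=1$. By~\eqref{eq:HK} there is $c>0$, depending on $t,g,x,u_0$, such
that
\[
P_1u_0\ge cg\qquad\text{and}\qquad p_a^x\ge cg\quad\text{for all }a\in[1,1+2t].
\]
Write a large time as $s=a+2nt+1$, with $n$ an integer and $a$ in this interval.
By~\eqref{eq:family}, $P_a(T^*T)^nP_1\in\cT_s$. Therefore
\[
\norm{U_su_0(x)}_p\ge\ip{p_a^x}{(T^*T)^nP_1u_0}
\ge c^2\ip g{(T^*T)^ng}\ge c^2\norm{Tg}_{L^2}^{2n},
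\]
where the last step is Jensen's inequality for the spectral measure of $T^*T$.
So the lower limit in~\eqref{eq:liminf} is at least $t^{-1}\log\norm{Tg}_{L^2}$.
Since $T$ preserves positivity, the supremum of $\norm{Tg}_{L^2}$ over such $g$ is
$\norm T$. This proves~\eqref{eq:liminf}.

It follows from~\eqref{eq:basic}, with exponent $\max\{p,2\}$, that
$\gamma_p<\infty$. Also
$p_{2t+2}(x,x)=\norm{P_tp_1^x}_{L^2}^2\le Ce^{2\gamma_pt}$, so the lower bound
in~\eqref{eq:HK} forces $\gamma_p\ge0$.

\medskip
\emph{Step 2: the upper bound.}
Take $\delta$ from Lemma~\ref{lem:short} and put
$w(t)=(1+t)^{d_h/2}e^{\gamma_pt}$. This function is increasing and at least one.
Let $T\in\cT_t$, $x\in X$ and $D=B(x,L(1+t))$. Since
$P_\delta T\in\cT_{t+\delta}$, estimates~\eqref{eq:basic} and~\eqref{eq:tail} give
\[
P_\delta T\1_{X\setminus D}(x)\le\norm{U_{t+\delta}\1_{X\setminus D}(x)}_p
\le C\exp\bigl((C-cL^{d_w/(d_w-1)})(1+t)\bigr)\le C,
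\]
once $L$ is fixed large enough. By Cauchy--Schwarz and the definition of
$\gamma_p$,
\[
P_\delta T\1_D(x)\le\norm{p_\delta^x}_{L^2}\,e^{\gamma_pt}\mu(D)^{1/2}\le Cw(t).
\]
The constants do not depend on $T$, $t$ or $x$. Adding the two bounds and
using~\eqref{eq:dual}, we get $\norm{P_\delta U_t1(x)}_p\le C_0w(t)$.
Lemma~\ref{lem:short} now gives
\[
N(t+\delta)\le\tfrac12N(t)+C_0w(t).
\]
By~\eqref{eq:basic} there is $M\ge2C_0$ with $N\le M$ on $(0,\delta]$. Induction
over successive intervals of length $\delta$ yields $N\le Mw$, which
is~\eqref{eq:upper}.
\end{proof}

\section{Bounds for the Lyapunov exponents}\label{sec:bounds}

We now prove Theorem~\ref{thm:D}. In this section constants depend only on
$\alpha$ and the geometric data.

\subsection{The lower bound}

Since $\lambda_p(\beta)=p\gamma_p$, it suffices to find one operator in $\cT_1$
with a large norm. Let $\psi\ge0$ be bounded with bounded support, let
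$h_s=\1_{(0,1]}(s)\psi$, and take $F=e^{W(h)}/\norm{e^{W(h)}}_q$. Then
$\EE[F]=\exp(-\frac{q-1}2\ip\psi{G\psi})$ and $q-1=1/(p-1)$. By~\eqref{eq:FK} and
the Feynman--Kac formula for the bounded potential $\beta G\psi$,
\[
T_1^F=\exp\Bigl(-\frac{\ip\psi{G\psi}}{2(p-1)}\Bigr)\,e^{\Delta+\beta G\psi}.
\]
The variational formula for the top of the spectrum thus gives
\begin{equation}\label{eq:var}
\gamma_p\ge\beta\ip{G\psi}{g^2}-\cE(g,g)-\frac{\ip\psi{G\psi}}{2(p-1)}
\end{equation}
for every $g$ in the domain of $\cE$ with $\norm g_{L^2}=1$.

Fix $o\in X$ and $s,m>0$, and choose
\[
D=B(o,s^{1/d_w}),\qquad\psi=\frac{m\1_D}{\mu(D)},\qquad
g=\frac{p_s^o}{p_{2s}(o,o)^{1/2}} .
\]
We estimate the three terms in~\eqref{eq:var}. First, $G\psi\ge cms^{-\theta}$ on
$D$. This is immediate for $\alpha=0$. For $\alpha>0$, keep only $s\le r\le2s$
in~\eqref{eq:G} and use~\eqref{eq:HK}. Also $\int_Dg^2d\mu\ge c$
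by~\eqref{eq:HK}, so $\ip{G\psi}{g^2}\ge cms^{-\theta}$. Second,
$p_s^o=P_{s/2}\,p_{s/2}^o$, so the spectral theorem gives
\[
\cE(g,g)\le\frac{p_s(o,o)}{s\,p_{2s}(o,o)}\le\frac Cs .
\]
Third, $\psi\le Cm\,p_s^o$, so $\ip\psi{G\psi}\le Cm^2s^{-\theta}$
by~\eqref{eq:Gp}. Altogether,
\[
\gamma_p\ge\Bigl(c\beta m-\frac{Cm^2}{p-1}\Bigr)s^{-\theta}-\frac{C_1}s .
\]
Optimizing in $m$ gives $\gamma_p\ge c_1\beta^2(p-1)s^{-\theta}-C_1/s$. With
$s^{1-\theta}=2C_1/(c_1\beta^2(p-1))$ we conclude that, for all $p>1$,
\[
\lambda_p(\beta)\ge\frac{pC_1}s=cp\bigl(\beta^2(p-1)\bigr)^{1/(1-\theta)} .
\]

\subsection{The upper bound and intermittency}

For $p\ge2$, take $\rho=(4K(p-1)\beta^2)^{1/(1-\theta)}$ in~\eqref{eq:basic}. This
gives $\lambda_p(\beta)\le p\rho/2$, which is the stated upper bound.

The rest is the usual convexity argument~\cite{CM}. We have seen that
$\lambda_1(\beta)=0$, and $p\mapsto\lambda_p(\beta)$ is convex by H\"older's
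inequality. Hence $\lambda_p(\beta)/(p-1)$ is nondecreasing on $(1,\infty)$, and it
is positive by the lower bound. Multiplying by the strictly increasing function
$(p-1)/p$ shows that $\lambda_p(\beta)/p$ is strictly increasing. It tends to
infinity, again by the lower bound. This completes the proof of
Theorem~\ref{thm:D}. \qed

\end{document}
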